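# The degree of ambiguity of min-plus functions: every finite level is decidable, their union is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a min-plus automaton and an integer $k$, it is decidable whether the automaton is equivalent to a $k$-ambiguous one. Previously this was known for $k=1$. In contrast, it is undecidable whether a min-plus automaton is equivalent to a finitely sequential one, to a finitely ambiguous one, or to a polynomially ambiguous one. The positive result uses the $k=1$ procedure of Almagor, Arbel and Sheinvald as a subroutine and compares each run to convex combinations of several runs.

## 1. Introduction

A *min-plus automaton* is a nondeterministic finite automaton with integer weights on its transitions, initial states and final states. It maps a word to the least weight of an accepting run, or to $\infty$ if there is none. Such functions are called *rational*.

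An automaton is *$k$-ambiguous* if every word has at most $k$ accepting runs, and *unambiguous* if $k=1$. It is *finitely ambiguous* if it is $k$-ambiguous for some $k$. It is *polynomially ambiguous* if the number of accepting runs is polynomially bounded in the length of the word. A function has one of these properties if some automaton computing it does. A function is *finitely sequential* if it is a finite minimum of functions computed by deterministic automata. We study the membership problems for these classes.

### Previous results

Klimann, Lombardy, Mairesse and Prieur [14] decided determinisability and unambiguity for finitely ambiguous inputs, and raised the finite sequentiality problem. Kirsten and Lombardy [13] extended the first two results to polynomially ambiguous inputs.

For arbitrary inputs, Almagor, Arbel and Sheinvald proved that determinisability is decidable [1] and primitive recursive [2]. They deduced that unambiguity is decidable [3]. They also showed that register minimisation, which concerns a different measure of nondeterminism, is undecidable [3].

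Finite sequentiality is decidable for unambiguous inputs [7] and for finitely ambiguous inputs [6], also on trees [17]. Membership in the higher ambiguity classes is discussed in [5], where it is noted to be trivial over one letter. Over fields, Puch and Smertnig [18] treat the analogous problems for invertible automata.

To my knowledge, the following problems were open for general min-plus automata: $k$-ambiguity for each $k\ge2$, finite sequentiality, finite ambiguity and polynomial ambiguity. We settle all of them.

### New results

**Theorem A.** Given a min-plus automaton and $k\ge1$, one can decide whether its function is $k$-ambiguous. If it is, one can compute a $k$-ambiguous automaton for it.

**Theorem B.** From a two-counter machine one can compute automata $\mathcal A$ and $\mathcal A'$, with weights in $\{0,\dots,16\}$ and with $\mathcal A'$ linearly ambiguous, such that:

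1. if the machine halts, both functions are finitely sequential;
2. otherwise, the function of $\mathcal A$ is not polynomially ambiguous, and the function of $\mathcal A'$ is not finitely ambiguous.

Thus membership is undecidable for every class between the finitely sequential and the polynomially ambiguous functions. Finite sequentiality and finite ambiguity are undecidable even for linearly ambiguous inputs. By the two theorems together, the least degree of ambiguity is computable whenever it is finite, but it has no computable bound in terms of the input size. Negating the weights gives the same results for max-plus automata.

### Method

The method of [1, 2] measures all runs against a *baseline* run. In [2] it is made effective by recording finitely many types of relative behaviour and applying the pigeonhole principle.

Our argument resembles this in two respects. We use $k$ baselines and, by linear programming duality, compare each run with a *convex combination* of them (Lemmas 1 and 2). Finitely many combinations suffice, so a pigeonhole argument again gives a computable bound (Lemma 8). The case $k=1$ is used as a subroutine.

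Section 5 constructs a finitely ambiguous candidate that lies within bounded distance of the input whenever the input is $k$-ambiguous. Section 3 decides bounded distance, and Section 4 determines the exact degree. Section 6 proves Theorem B. No complexity bound is claimed for Theorem A.

## 2. Preliminaries

We ignore the empty word, which affects none of the properties considered. We write $f\approx g$ if $f$ and $g$ are finite at the same arguments and $|f-g|$ is bounded there. If there are further parameters, the bound is uniform in them. A function is *unambiguous on $X$* if its restriction to $X$, extended by $\infty$, is unambiguous.

For an automaton with state set $Q$, let $\mu(w)_{pq}$ be the least weight of a run on $w$ from $p$ to $q$. Then $\mu$ is a morphism into min-plus matrices. The *support* of a matrix is the set of positions of its finite entries.

We use four standard facts, all of them effective.

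**(F1) Selection.** In a regular set of runs, or of markings of words, the elements that are lexicographically $i$-th for their underlying word form a regular set. A regular set of accepting runs with at most one run per word defines an unambiguous function. Consequently:

- the $k$-ambiguous functions are exactly the minima of $k$ unambiguous functions, and they are closed under regular case distinctions;
- finitely ambiguous functions are closed under minima and sums, also when the terms are evaluated on the factors of the lexicographically first factorisation in a product $X_1\cdots X_r$ of regular languages.

**(F2) Flat families.** A *flat family* has the form $w(\mathbf n)=u_0y_1^{n_1}u_1\cdots y_d^{n_d}u_d$. For unambiguous $g$ there is $M$ such that, on each residue class modulo $M$ of vectors with all $n_i\ge M$, the function $g(w(\mathbf n))$ is affine or identically $\infty$. To see this, take powers of the $y_i$ with idempotent support and pump loops of the unique accepting run.

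**(F3) Shapes.** The *shape* of a run consists of its endpoints and the set of transitions it uses. Let $\Gamma$ be the set of simple cycles formed by these transitions. As a multiset of transitions, every run of this shape is a simple path plus a nonnegative integer combination of $\Gamma$. Conversely, inserting the cycles of $\Gamma$ into one fixed run of this shape gives a flat family of runs of the same shape.

**(F4) Comparison.** For rational $f$ and finitely ambiguous $g$, one can decide whether $g\le f$ on a given regular language. A counterexample is a run of a product automaton whose transition counts satisfy linear inequalities, so Parikh's theorem and Presburger arithmetic apply.

We also use the following two theorems.

**Unambiguity theorem** ([3], via [1, 2]). It is decidable whether a given rational function is unambiguous.

**Factorisation forest theorem** (Simon [19]). For a morphism from $\Sigma^+$ to a finite semigroup $S$, every word has a factorisation tree of height at most $9|S|$. Its leaves are letters, and each inner node either is binary or has children that all have the same idempotent image.

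### Convex baselines

**Lemma 1.** Let $b,a_1,\dots,a_m$ be affine functions with $b\ge\min_i a_i$ on $\mathbb R_{\ge0}^d$. Then there is a probability vector $\lambda$ such that $b-\sum_i\lambda_i a_i$ has nonnegative constant term and nonnegative slopes.

If all slopes lie in a given finite set of integers, then $\lambda$ can be taken from a computable finite set $\Lambda$ of rational vectors. The set $\Lambda$ depends only on $m$ and that set of integers, and not on $d$ or the constant terms.

*Proof.* Let $P$ be the polytope of probability vectors satisfying the slope inequalities. The left side below is the value of a feasible, bounded linear program. By duality,
$$\min_{\mathbf n\ge0}\max_i\,(b-a_i)(\mathbf n)=\max_{\lambda\in P}\sum_i\lambda_i(b-a_i)(0).$$
The left side is nonnegative, and the maximum on the right is attained at a vertex. With slopes in a fixed finite set there are finitely many possible slope inequalities, hence finitely many possible polytopes $P$. Let $\Lambda$ be the set of their vertices. ∎

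**Lemma 2.** Consider a finite directed graph whose edges carry integer weights $W_0,\dots,W_m$. There are a finite set $\Lambda$ of rational probability vectors and a constant $C$ with the following property.

Let $o\in\mathbb R$ and $c\in(\mathbb R\cup\{\infty\})^m$. Suppose that every nonempty path $\pi$ from a vertex $s$ to a vertex $s'$ satisfies
$$o+W_0(\pi)\ge\min_{1\le i\le m}(c_i+W_i(\pi)).$$
Then for each such path $\pi$ there is $\lambda\in\Lambda$ such that:

1. $o\ge\lambda\cdot c-C$, where $0\cdot\infty=0$;
2. the *shifted weight* $W_0-\sum_i\lambda_iW_i$ is nonnegative on every closed walk through a vertex of $\pi$;
3. the shifted weight is at least $-C$ on every subpath of $\pi$.

*Proof.* Choose a nonempty path $\pi_0$ from $s$ to $s'$ that visits all vertices of the strongly connected components met by $\pi$. Finitely many choices of $\pi_0$ cover all cases. Insert the simple cycles of these components into $\pi_0$, with arbitrary multiplicities.

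The hypothesis becomes an inequality between affine functions on $\mathbb N^d$. By rounding, it holds on $\mathbb R^d_{\ge0}$ after adding to its left side a constant that depends only on the graph. Lemma 1, applied to the indices with $c_i<\infty$, gives (1) and (2). A subpath of $\pi$ is a simple path plus cycles, which gives (3). ∎

## 3. Bounded distance from a finitely ambiguous function

We need Hashiguchi's limitedness theorem [12] with added linear constraints.

**Lemma 3.** Let $L$ be regular, let $\kappa$ be computed by an automaton with weights in $\mathbb N$, and let $\ell=(\ell_1,\dots,\ell_r):\Sigma^*\to\mathbb Z^r$ be a morphism, with $r\ge1$. It is decidable whether $\min(\kappa,\ell_1,\dots,\ell_r)$ is unbounded above on $L$.

*Proof.* Add to the automaton for $\kappa$ a disjoint zero-weight automaton for $L$. Let $\mu$ be the morphism of this union, and let $W\ge1$ bound all weights.

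Let $S$ be the Leung–Simon stabilisation semigroup [15, 20]. It consists of the matrices over $0<1<\omega<\infty$, with the $(\min,\max)$ product. For an idempotent $e$, put $e^\sharp=ee'e$, where $e'$ is $e$ with each $1$ replaced by $\omega$. The *type* of a letter is its matrix with each positive finite entry replaced by $1$.

For a parameter $n\ge2$ we define languages $R_h(s)$, in the style of the S-regular expressions of [8]. Let $R_0(s)$ be the set of letters of type $s$. Let $R_{h+1}(s)$ be the union of:

- (a) $R_h(s)$, and all products $R_h(s')R_h(s'')$ with $s's''=s$;
- (b) $R_h(s)^+$, if $s$ is idempotent;
- (c) all languages $R_h(e)^nR_h(e)^+$ with $e$ idempotent and $e^\sharp=s$.

Put $H=3|S|$. Colcombet's theorem on the existence of $n$-computations in stabilisation semigroups [11, §3] says that every word belongs to some $R_H(s)$, by a derivation in which each use of (b) has at most $n$ factors.

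Induction on $h$ gives the following for $w\in R_h(s)$.

- The matrices $\mu(w)$ and $s$ have the same zero entries and the same infinite entries.
- If $s_{pq}=\omega$, then $\mu(w)_{pq}\ge n$. In case (c), a run of weight less than $n$ uses no $\omega$-entry of $e$ and at least one zero entry. Since $e=e^3$, this forces $e^\sharp_{pq}\le1$.
- If $s_{pq}=1$ and each use of (b) has at most $n$ factors, then $\mu(w)_{pq}\le Wn^h$. In case (c), there is a run that pays only on the first and last factors.

Let $L_n$ be the union of those $R_H(s)$ for which $s$ indicates membership in $L$ and has only $\omega$ or $\infty$ between the initial and final states of $\kappa$. Then
$$\{w\in L:\kappa(w)>W(n^H+2)\}\subseteq L_n\subseteq\{w\in L:\kappa(w)\ge n\}.$$
So we must decide whether $\min_j\ell_j$ is unbounded above on $L_n$ for every $n\ge2$.

Remove empty subexpressions; emptiness does not depend on $n$. For a subexpression $R$, let $P_R$ be the convex hull of $\ell(R)$. Then
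$$P_{R\cup R'}=\operatorname{conv}(P_R\cup P_{R'}),\qquad P_{RR'}=P_R+P_{R'},$$
$$P_{R^+}=\{tv:t\ge1,\ v\in P_R\},\qquad P_{R^nR^+}=\{tv:t\ge n+1,\ v\in P_R\}.$$
Hence each $P_R$ is first-order definable over the real field, with $n$ as a free variable.

By distributivity, $L_n$ is a finite union of products of letters and of iterations $R_i^+$ or $R_i^nR_i^+$. On such a product, $\min_j\ell_j$ is unbounded if and only if some vector $\sum_i t_iv_i$, with $t_i\ge0$ and $v_i\in P_{R_i}$, has all coordinates positive. For necessity, take a word on which every $\ell_j$ exceeds the contribution of the single letters. For sufficiency, make all coefficients rational, clear denominators, and pump the resulting words of the $R_i^*$.

By Tarski's theorem, the set of real $n$ satisfying the resulting formula is a computable finite union of intervals. We test whether it contains all integers $n\ge2$. ∎

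**Proposition 4.** Given rational $f$ and finitely ambiguous $g$, one can decide whether $f\approx g$. If so, one can compute a finitely ambiguous automaton for $f$, which is unambiguous if $g$ is given by an unambiguous automaton.

The case of unambiguous $g$ follows a known reweighting argument; compare [16].

*Proof.* Check that the domains agree. By (F1) we may assume that $g=\min(h_1,\dots,h_m)$, where the $h_j$ are unambiguous and have the same domain $L$ as $f$. Let $\mathcal U$ be the product of their automata, with vector weights. Form the product of $\mathcal U$ with the automaton for $f$.

For each shape $\sigma$ of an accepting run of this product, use linear programming to find a rational probability vector $\lambda_\sigma$ whose shifted weight is nonnegative on all cycles of $\sigma$. If there is none, then $f\not\approx g$ by Lemma 2.

Otherwise, let $\mathcal A_\sigma$ be the subautomaton given by $\sigma$. Multiply the shifted weights by a common denominator $\delta$, reweight by shortest-path potentials, and add a large common constant $b$. This equips $\mathcal A_\sigma$ with new weights in $\mathbb N$. An accepting run $\rho$ on $w$ has new weight $\delta(\operatorname{wt}(\rho)-\lambda_\sigma\cdot h(w))+b$. If $\kappa_\sigma$ is the function given by the new weights, then
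$$\delta(f-g)+b=\min_\sigma\bigl(\kappa_\sigma+\delta(\lambda_\sigma\cdot h-g)\bigr).\tag{1}$$

Both summands are nonnegative. Passing to subsequences, we see that $f\not\approx g$ if and only if there is a sequence in $L$, with lengths tending to infinity, along which each $\sigma$ satisfies one of the following:

- $\kappa_\sigma\to\infty$;
- $h_i-h_j\to+\infty$ for some $j$ and some $i$ with $\lambda_{\sigma,i}>0$.

There are finitely many ways to choose these alternatives. Encode each word by its accepting run in $\mathcal U$. The length and the differences $h_i-h_j$ then become morphisms, up to bounded error. So Lemma 3 decides each choice.

Suppose now that $f\approx g$. By (1), there is $B$ such that every word of $L$ has an optimal run, in some $\mathcal A_\sigma$, of new weight at most $B$. For $v\le B$, the accepting runs of $\mathcal A_\sigma$ of new weight $v$ form a regular set. Two such runs on the same word have the same original weight. By (F1), they define an unambiguous function $f_{\sigma,v}\ge f$, and $f=\min_{\sigma,\,v\le B}f_{\sigma,v}$. A suitable $B$ is found by search, using (F4).

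If $m=1$, then $f_{\sigma,v}=g+(v-b)/\delta$ on its domain. Choosing the least available $v$ is a regular case distinction, so $f$ is unambiguous. ∎

## 4. The exact degree of a finitely ambiguous function

The modular argument below is related to the regular separability of Parikh automata [10].

**Proposition 5.** Theorem A holds for finitely ambiguous inputs.

*Proof.* By (F1), assume that $f=\min(h_1,\dots,h_m)$ with $m>k$, and that the $h_j$ are computed by one unambiguous automaton $\mathcal U$ with vector weights, one initial state and one final state. Each $h_j(w)$ is an affine function of the vector $\pi(w)$ of transition counts of the accepting run. Let $J$ range over the $k$-element subsets of $\{1,\dots,m\}$. Say that $J$ *fails* on $w$ if $\min_{j\in J}h_j(w)>f(w)$.

Write $w\equiv_t w'$ if, in each coordinate, $\pi(w)$ and $\pi(w')$ are either equal, or both at least $t$ and congruent modulo $t!$. There are finitely many classes, and they are regular. We define two kinds of certificate.

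- A *positive certificate* is a number $t$ together with, for each $\equiv_t$-class, a set $J$ that never fails on that class.
- A *negative certificate* consists of a flat family $w(\mathbf n)$ obtained by inserting cycles into an accepting run of $\mathcal U$, a vector $\mathbf n^*\in\mathbb Z^d$, and vectors $\mathbf a^J\in\mathbb N_{>0}^d$, such that each $J$ fails on $w(\mathbf n^*+s\mathbf a^J)$ for all large $s$.

Positive certificates can be checked by (F4), and negative ones by comparing affine functions of $s$. A positive certificate yields a $k$-ambiguous automaton. We show that a negative certificate excludes one, and that some certificate always exists. Enumerating certificates then decides the problem.

*Negative certificates are sound.* Suppose that there is one, and that $f=\min_{i\le k}g_i$ with the $g_i$ unambiguous. By (F2), for large $\mathbf n\equiv\mathbf n^*$ modulo a suitable $M$, the $h_j$ and the finite $g_i$ have the form
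$$g_i=c_i+\phi_i(\mathbf n-\mathbf n^*),\qquad h_j=v_j+\psi_j(\mathbf n-\mathbf n^*),$$
with $\phi_i$ and $\psi_j$ linear. For every positive integer vector $\mathbf a$, going to infinity in direction $\mathbf a$ gives
$$\operatorname{lexmin}_i(\phi_i(\mathbf a),c_i)=\operatorname{lexmin}_j(\psi_j(\mathbf a),v_j).$$

Let $S_i$ be the set of those $\mathbf a^J$ at which $i$ attains the left minimum. If $S_i\ne\emptyset$, let $\mathbf a$ be the sum of its elements, and let $j=j(i)$ attain the right minimum at $\mathbf a$. Then $(\psi_j(\mathbf a),v_j)\le_{\rm lex}(\phi_i(\mathbf a),c_i)$, while $\psi_j\ge\phi_i$ on $S_i$. By linearity, $\psi_j=\phi_i$ on $S_i$, and hence $v_j\le c_i$. So $j(i)$ attains the right minimum at every point of $S_i$.

Take $J$ containing all the $j(i)$. It does not fail along $\mathbf a^J$, a contradiction.

*Some certificate exists.* Suppose there is no positive certificate. Then for each $t$ some $\equiv_t$-class contains, for every $J$, a word on which $J$ fails. Let $\pi_t^J$ be its count vector. Pass to a subsequence on which every coordinate of each $\pi_t^J$, and every difference $(h_i-h_j)(\pi_t^J)$, is constant or tends to $\pm\infty$. A coordinate that is constant for one $J$ has the same constant value for all $J$. Let $\Theta$ be the set of the remaining transitions.

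Consider the following linear equations in an integer vector $\pi$:

- the flow equations for a path from the initial to the final state;
- the prescribed values of the coordinates outside $\Theta$;
- $(h_i-h_j)(\pi)=v$, whenever $(h_i-h_j)(\pi^J_t)$ is constantly $v$ for some $J$.

For fixed $t$, the vectors $\pi^J_t$ are congruent modulo $t!$, so each of them solves the whole system modulo $t!$. An integer linear system that is solvable modulo every integer is solvable over $\mathbb Z$, by Smith normal form. Let $\pi^*$ be a solution.

Fix a large $t$. Each $\pi^J_t-\pi^*$ is a circulation that vanishes outside $\Theta$ and is large on every transition of $\Theta$. Let $\gamma_1,\dots,\gamma_d$ be the simple cycles within $\Theta$. Subtract each of them once and decompose the remainder into cycles. This gives $\pi_t^J-\pi^*=\sum_l a^J_l\gamma_l$ with all $a_l^J\ge1$.

Fix $J_0$ and insert these cycles into the run with count vector $\pi_t^{J_0}$, which uses all of $\Theta$. Put $\mathbf n^*=-\mathbf a^{J_0}$. The word $w(\mathbf n^*+s\mathbf a^J)$ has count vector $\pi^*+s(\pi^J_t-\pi^*)$. On this ray, the differences that were constant for $J$ keep their values. Since $t$ is large, the divergent ones keep their signs for $s\ge1$. So $J$ fails along the ray, and we have a negative certificate. ∎

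## 5. A finitely ambiguous candidate

**Proposition 6.** Given rational $f$ and $k$, one can compute a finitely ambiguous $\tilde f$ such that, if $f$ is $k$-ambiguous, then $f\approx\tilde f$.

Fix $k$ and an automaton for $f$, with state set $Q$ and morphism $\mu$. The objects we construct depend only on $\mu$ and $k$. The error bounds need not be computable.

### 5.1 Tame contexts and surrogates

A set $\mathcal F$ of functions on a language $X$ is *tame* if there are unambiguous $g_1,\dots,g_m$ and a constant $C$ with the following property. Each $F\in\mathcal F$ is within $C$ of $\min_i(c_i+g_i)$ on $X$, for some $c\in(\mathbb Z\cup\{\infty\})^m$ such that at each word of $X$ at most $k$ of the terms $c_i+g_i$ are finite.

Tameness is preserved by restriction and by uniformly bounded perturbation. It is also preserved by taking *sections*: if $\mathcal F$ is tame on $L$, then
$$\{x\mapsto F(uxv):F\in\mathcal F,\ uXv\subseteq L\}$$
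is tame on $X$. Indeed, take a trim unambiguous automaton for $g_i$ and split its run at the two ends of $x$. This writes $g_i(uxv)=\min_{p,q}(c_{pq}(u,v)+g_{i,p,q}(x))$, where the $g_{i,p,q}$ are unambiguous and at most one term is finite.

A *context* is a matrix $T\in(\mathbb Z\cup\{\infty\})^{Q\times Q}$. It acts on matrices by
$$T[M]=\min_{p,q}(T_{pq}+M_{pq}).$$
For fixed matrices $M'$ and $M''$, the map $M\mapsto T[M'MM'']$ is again given by a context. A set $\mathcal T$ of contexts is *tame on $X$* if the functions $T[\mu(\cdot)]$, for $T\in\mathcal T$, form a tame set on $X$.

A *surrogate* for a regular language $X$ is a matrix-valued function $\nu$ on $X$ such that:

- its entries are finitely ambiguous;
- $\nu(x)$ and $\mu(x)$ have the same support;
- for every $\mathcal T$ tame on $X$, we have $T[\nu(x)]\approx T[\mu(x)]$, uniformly in $T\in\mathcal T$ and $x\in X$.

**Lemma 7.** Let $\mathcal T$ be tame on $X_1\cdots X_r$. In $T[\mu(x_1)\cdots\mu(x_r)]$, replace some of the factors $\mu(x_j)$ by $\nu_j(x_j)$, where $\nu_j$ is a surrogate for $X_j$. The resulting error is bounded uniformly in $T\in\mathcal T$ and $x_j\in X_j$.

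*Proof.* Replace the factors one at a time. Before the replacement at position $j$, fix $T$ and all the other words. The current expression has the form $T'[\mu(x_j)]$. By induction it is uniformly close to a section of $T[\mu(\cdot)]$. So the contexts $T'$ that arise form a tame set on $X_j$, and the surrogate applies. ∎

Surrogates for $X$ and $Y$ therefore give a surrogate for $XY$, using the lexicographically first factorisation. They give one for $X\cup Y$ by case distinction. It remains to handle iteration.

For the next two lemmas, let $X\subseteq\Sigma^+$ be nonempty and regular, with a surrogate $\nu$. Assume that all $\mu(x)$, for $x\in X$, have the same support $e$, and that $e$ is an idempotent relation. Let $E$ be the matrix that is $0$ on $e$ and $\infty$ elsewhere. It represents a free move along $e$. Note that $E\approx\mu(z)$ entrywise for each fixed $z\in X^+$.

### 5.2 A free move can be inserted within a computable window

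**Lemma 8.** One can compute a number $N$, a finite partition of $X$ into regular sets $X_\tau$, and for each sequence $\tau_1,\dots,\tau_N$ an index $1\le t<N$, with the following property. For every $\mathcal T$ tame on $X^+$,
$$T[\mu(x_1\cdots x_N)]\approx T[\mu(x_1\cdots x_t)\,E\,\mu(x_{t+1}\cdots x_N)],\tag{2}$$
uniformly in $T\in\mathcal T$ and $x_j\in X_{\tau_j}$.

*Proof.* **The partition.** Write each entry $\nu_{pq}$ as a minimum of unambiguous functions. Regard each of these as an *edge* $\varepsilon$ from $p$ to $q$, with weight function $h_\varepsilon$.

Partition $X$ first by the set of *available* edges, those with $h_\varepsilon$ finite. Then partition by the shape of the accepting run in the product of their automata with a deterministic automaton for the part. For each resulting part $X_\tau$, the available edges join exactly the pairs in $e$.

Let $\Gamma_\tau$ be the set of simple cycles of the shape. Let $\gamma(\varepsilon)$ be the weight of the cycle $\gamma$ in the automaton for $h_\varepsilon$. Let $\Lambda$ be the set given by Lemma 1 for these slopes and $m=k$.

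**Profiles.** Given $\tau_1,\dots,\tau_N$, a *path* is a sequence $\varepsilon_1\cdots\varepsilon_N$ of consecutive edges with $\varepsilon_j$ available in $X_{\tau_j}$. Consider a $k$-tuple of paths $\pi_i=\varepsilon_{i,1}\cdots\varepsilon_{i,N}$; these are the baselines. Say that $\lambda\in\Lambda$ *supports* an edge $\varepsilon$ in layer $j$ if
$$\gamma(\varepsilon)\ge\sum_i\lambda_i\gamma(\varepsilon_{i,j})\quad\text{for all }\gamma\in\Gamma_{\tau_j}.$$
It supports a path, or a part of one, if it supports all its edges.

The *profile* of the tuple at time $j$ consists of:

- the states of $\pi_1,\dots,\pi_k$ at times $0$ and $j$;
- the set of triples $(p,r,\Lambda')$ such that some path through layers $1,\dots,j$, from $p$ to $r$, is supported by exactly the vectors in $\Lambda'$.

There are at most $P=|Q|^{2k}\,2^{|Q|^22^{|\Lambda|}}$ profiles, whatever $N$ is. Put $N=P^2+2$.

For each profile that occurs at time $N$, fix one representative tuple. For each representative, at most $P$ of the times $1,\dots,N-1$ show a profile not seen at an earlier one of these times. So some $t<N$ is such that every representative repeats an earlier profile at time $t$. This is the required index. It does not depend on $\mathcal T$.

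**Reduction to affine functions.** Let $T\in\mathcal T$. For a path $\pi$ from $p$ to $q$, put $T_\pi=T_{pq}$ and
$$a_\pi(\mathbf n)=T_\pi+\sum_{j=1}^N\sum_{\gamma\in\Gamma_{\tau_j}}n_{j,\gamma}\,\gamma(\varepsilon_j),\qquad\mathbf n\ge0.$$
A *broken path* is defined like a path, except that the target of $\varepsilon_t$ and the source of $\varepsilon_{t+1}$ must form a pair in $e$ instead of being equal. Let $\Phi$ be the minimum of $a_\pi$ over all paths, and $\Phi'$ the minimum over all broken paths.

By Lemma 7 and (F3), the two sides of (2) are within bounded distance of $\Phi(\mathbf n)$ and $\Phi'(\mathbf n)$, for the same vector $\mathbf n$. For the right side, first replace $E$ by $\mu(z)$ for a fixed $z\in X$. It therefore suffices to prove $\Phi\approx\Phi'$ uniformly in $T$.

Both paths and broken paths join exactly the pairs in $e$. So we may assume that $\Phi$ is finite, and ignore paths with $T_\pi=\infty$.

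**Choosing $k$ baselines.** By Lemma 7 and (F3), there is a flat family $w(\mathbf n)$ in $X^N$ with $\Phi(\mathbf n)\approx T[\mu(w(\mathbf n))]$. By tameness and (F2), on a grid $(M\mathbb N_{>0})^d$ this is within bounded distance of a minimum of $k$ affine functions $b_i$. Their slopes lie in a finite set independent of $T$. Rounding to the grid gives $|\Phi-\min_ib_i|\le C$ on the whole orthant, with $C$ independent of $T$.

For each $i$, Lemma 1 gives a convex combination with $\sum_\pi\theta_\pi a_\pi\le b_i+C$. Choose $\pi_i$ with $\theta_{\pi_i}\ge1/R$, where $R$ is the number of paths. Wherever $b_i$ is the least of the $k$ functions, $\sum_\pi\theta_\pi(a_\pi-\Phi)\le2C$. All terms of this sum are nonnegative. Hence, with $C'=2CR$,
$$\min_i a_{\pi_i}\le\Phi+C'.\tag{3}$$
By Lemma 1, (3) is equivalent to the following condition.

> $(*)$ Every path $\pi$ with $T_\pi<\infty$ is supported by some $\lambda\in\Lambda$ with $T_\pi+C'\ge\sum_i\lambda_iT_{\pi_i}$.

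Condition $(*)$ depends on the tuple only through its profile at time $N$. We may therefore assume that the tuple is one of the representatives. Let $t'<t$ be a time with the same profile as $t$.

**The free move does no harm.** Each $\pi_i$ is in the same state $r$ at times $t'$ and $t$, so $(r,r)\in e$. Thus each $\pi_i$ is also a broken path, and (3) gives $\Phi'\le\Phi+C'$.

**The free move does not help.** Consider a broken path with $T_{pq}<\infty$. It consists of a prefix $\alpha$ from $p$ to $r$, a pair $(r,r')\in e$, and a suffix $\beta$ from $r'$ to $q$.

By equality of the profiles, there is a path $\alpha'$ from $p$ to $r$ through layers $1,\dots,t'$ with the same supporting vectors as $\alpha$. Since $e^{t-t'}=e$, we can extend $\alpha'$ through layers $t'+1,\dots,t$ to $r'$, and then follow $\beta$. The result is an ordinary path from $p$ to $q$.

Take $\lambda$ for this path from $(*)$. It supports $\alpha'$ and $\beta$, hence $\alpha$ and $\beta$. The affine function of the broken path is therefore at least $\sum_i\lambda_ia_{\pi_i}-C'\ge\Phi-C'$. Thus $\Phi'\ge\Phi-C'$. ∎

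### 5.3 Between two free moves, unambiguous classes suffice

The states $r$ with $(r,r)\in e$ fall into *classes* of mutually $e$-related states. For a class $Z$ and $y\in X^+$, put
$$\|y\|_Z=\min_{p,q\in Z}\mu(y)_{pq}.$$
For $u,v\in X^+$, a run on $uv$ from $Z$ to $Z$ is in $Z$ after $u$. Hence $\|uv\|_Z\ge\|u\|_Z+\|v\|_Z$. Since $Z\times Z\subseteq e$, we also have $\|uyv\|_Z\approx\|y\|_Z$ for fixed $u,v\in X^+$.

Call $Z$ *good* if $\|\cdot\|_Z$ is unambiguous on $X^+$. This is decidable by the unambiguity theorem. For good $Z$, an unambiguous automaton can be found by enumeration and Proposition 4.

Let $W$ bound the absolute values of the transition weights. Define a diagonal matrix $D(y)$ as follows. Its entry at a state of a good class $Z$ is $\|y\|_Z$. Its entry at a state of any other class is $W|y|$. All remaining entries are $\infty$. The entries of $D$ are unambiguous on $X^+$, and $ED(y)E$ has support $e$.

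**Lemma 9.** If the functions $y\mapsto T[E\mu(y)E]$, for $T\in\mathcal T$, form a tame set on $X^+$, then $T[E\mu(y)E]\approx T[ED(y)E]$, uniformly in $T$ and $y$.

*Proof.* Replace $T$ by the context $M\mapsto T[EME]$, and write $F(y)=T[\mu(y)]$. Now $T[EM]=T[ME]=T[M]$, so $F(uyv)\approx F(y)$ for fixed $u,v\in X^+$. By transitivity of $e$, the matrix $T$ has a constant value $T_Z$ on $Z\times Z$. Moreover, $T_Z\le T_{pq}$ whenever $(p,r),(r,q)\in e$ for some $r\in Z$.

Clearly $F(y)\le T[D(y)]$. It remains to prove that
$$\min_{Z\text{ good}}(T_Z+\|y\|_Z)\le F(y)+O(1).\tag{4}$$

**Step 1: additive baselines.** Let $g_1,\dots,g_m$ witness tameness. Let $\eta$ map a word to the tuple of its supports in their unambiguous automata. Choose $z\in X^+$ such that $\eta(z)$ is an idempotent in the minimal ideal of the finite semigroup $\eta(X^+)$. The language
$$Y=\{w\in X^+:\eta(w)=\eta(z)\}$$
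is regular and closed under concatenation.

Discard the $g_i$ that are infinite on $Y$. For each remaining $i$, idempotency gives a state $r_i$ such that $z$ leads from an initial state to $r_i$, from $r_i$ to itself, and from $r_i$ to a final state. For $w\in Y$, let $G_i(w)$ be the weight of the unique loop on $w$ at $r_i$. Then $G_i$ is additive and unambiguous on $Y$, and $g_i(zwz)-G_i(w)$ is constant. So, for suitable $c_i$ depending on $T$,
$$F(w)\approx F(zwz)\approx\min_i(c_i+G_i(w))\qquad(w\in Y).\tag{5}$$

The set $\eta(z)\eta(X^+)\eta(z)$ is a group. Thus for each $y\in X^+$ there is $v\in X^+$, depending only on $\eta(y)$, such that $\bar y=zyv\in Y$. We have $F(\bar y)\approx F(y)$ and $\|\bar y\|_Z\approx\|y\|_Z$. So it suffices to prove (4) on $Y$. Also, $y\mapsto G_i(\bar y)$ is unambiguous on $X^+$, so Proposition 4 gives:
$$\text{if }\|\cdot\|_Z\approx G_i\text{ on }Y,\text{ then }Z\text{ is good.}\tag{6}$$

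Take a nondeterministic automaton for $Y^*$ in which one state is the only initial and the only final state. Its product with the automata for the $g_i$ has a vertex $s$ whose nonempty closed walks are labelled exactly by the words $w\in Y$, and have weights $G(w)=(G_i(w))_i$. We will apply Lemma 2 to the product of this graph with the automaton for $f$. By (5), its hypothesis holds between $(p,s)$ and $(q,s)$ with $o=T_{pq}+O(1)$, whenever $T_{pq}<\infty$.

**Step 2: a test word.** Suppose that (4) fails on $Y$. Then there are contexts $T^t$ and words $w_t\in Y$, with $F_t(w_t)$ finite, such that
$$T^t_Z+\|w_t\|_Z-F_t(w_t)\to\infty\quad\text{for every good }Z.\tag{7}$$
Put $d^t_i=c^t_i+G_i(w_t)-F_t(w_t)$. By (5), we may pass to a subsequence on which $d^t_i$ is bounded for $i$ in a nonempty set $J$ and tends to $\infty$ for $i\notin J$.

Choose $y_1\in Y$ at which distinct functions among the $G_i$ take distinct values. Such a word exists by additivity: take a word separating each distinct pair, and concatenate generic positive powers of these words. Among the $G_i$ with $i\in J$, let $G_*$ be the one that is least at $y_1$. Put $J_*=\{i\in J:G_i=G_*\}$.

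Call a class $Z$ *loose* if $\|\cdot\|_Z-G_*$ is bounded below but not above on $Y$. For every $K$ there is $y\in Y$ with
$$G_i(y)\ge G_*(y)+K\quad(i\in J\setminus J_*),\qquad\|y\|_Z\ge G_*(y)+K\quad(Z\text{ loose}).\tag{8}$$
To obtain it, concatenate one word of very large excess for each loose class, and append a high power of $y_1$. The second inequality follows from the superadditivity of $\|\cdot\|_Z$ and the lower bound in the definition of looseness.

**Step 3: an optimal run on the extended word.** Choose $K$ large, then $y$ as in (8), then $t$ large. The constants hidden in $O(1)$ below are independent of all three choices. Put $n=|Q|$. By (5),
$$F_t(w_ty^n)=F_t(w_t)+nG_*(y)+O(1).\tag{9}$$

Let $\rho$ be a run on $w_ty^n$, from $p$ to $q$, with $T^t_{pq}+\operatorname{wt}(\rho)=F_t(w_ty^n)$. Some state $r$ occurs after two of the prefixes $w_t,w_ty,\dots,w_ty^n$. It lies in a class $Z$. The run reads some copy of $y$ from $Z$ to $Z$, and $T^t_Z\le T^t_{pq}$.

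Lift $\rho$ to the product graph so that its second component is $s$ at the start and after each of these prefixes. Take $\lambda$ from Lemma 2. Each of the following quantities is at least $-O(1)$:

- $T^t_{pq}-\lambda\cdot c^t$;
- the weight of $\rho$ on $w_t$, minus $\lambda\cdot G(w_t)$;
- for each copy of $y$, the weight of $\rho$ on that copy, minus $\lambda\cdot G(y)$;
- for each $i$, the number $\lambda_i\bigl(d_i^t+n(G_i(y)-G_*(y))\bigr)$.

Their sum is $F_t(w_ty^n)-F_t(w_t)-nG_*(y)$, which is $O(1)$ by (9). So each of them is $O(1)$.

The vector $\lambda$ comes from a fixed finite set. Since $K$ and $t$ are large, the last item forces $\lambda_i=0$ for $i\notin J_*$. Hence $\lambda\cdot G=G_*$. The third item now gives $\|y\|_Z\le G_*(y)+O(1)$. By (8), $Z$ is not loose.

For every $v\in Y$, the word $zvz$ labels a loop at $r$ of weight at most $\|v\|_Z+O(1)$. It lifts to a closed walk at $(r,s)$, so Lemma 2(2) gives $\|v\|_Z\ge G_*(v)-O(1)$. As $Z$ is not loose, $\|\cdot\|_Z\approx G_*$ on $Y$. By (6), $Z$ is good. Finally, the first item gives
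$$T^t_Z+\|w_t\|_Z\le\lambda\cdot c^t+\lambda\cdot G(w_t)+O(1)=F_t(w_t)+\lambda\cdot d^t+O(1)=F_t(w_t)+O(1).$$
This contradicts (7). ∎

### 5.4 Proofs of Proposition 6 and Theorem A

We first construct a surrogate for $X^+$. The union of the $X^j$ with $j\le2N$ is covered by Lemma 7. For any other word of $X^+$, take the lexicographically first factorisation
$$w=x_1\cdots x_N\,y_0\,x'_1\cdots x'_N,\qquad x_j,x_j'\in X,\quad y_0\in X^+.$$
Let $t$ and $t'$ be the indices that Lemma 8 assigns to the first and last windows. Write $w=uyv$ with $u=x_1\cdots x_t$ and $v=x'_{t'+1}\cdots x'_N$. Put
$$U=\nu(x_1)\cdots\nu(x_t),\qquad V=\nu(x'_{t'+1})\cdots\nu(x'_N),\qquad\nu^+(w)=U\,E\,D(y)\,E\,V.$$
The matrix $\nu^+(w)$ has support $e$, and its entries are effectively finitely ambiguous by (F1).

Let $\mathcal T$ be tame on $X^+$, and fix $z\in X$. Apply Lemma 8 to sections, first for one window and then for the other. Then apply Lemma 7. This gives
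$$T[\mu(w)]\approx T[\mu(uzyzv)]\approx T[UE\mu(y)EV].$$
The second estimate holds with $y$ ranging over all of $X^+$. As a function of $y$, the middle expression is a section of $T[\mu(\cdot)]$. So the functions on the right form a tame set on $X^+$. By Lemma 9, they are within bounded distance of $T[\nu^+(w)]$. Thus $\nu^+$ is a surrogate for $X^+$.

Now apply the factorisation forest theorem to the morphism that sends $w$ to the support of $\mu(w)$. It effectively expresses $\Sigma^+$ from single letters by unions, products, and iterations of languages with a single idempotent support. On a letter, $\mu$ is its own surrogate. We therefore obtain a surrogate $\nu$ for $\Sigma^+$.

Let $T_{pq}$ be the initial weight of $p$ plus the final weight of $q$, so that $f=T[\mu(\cdot)]$. Put $\tilde f=T[\nu(\cdot)]$. If $f$ is $k$-ambiguous, then $\{T\}$ is tame on $\Sigma^+$, and so $f\approx\tilde f$. This proves Proposition 6.

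To prove Theorem A, compute $\tilde f$ and test $f\approx\tilde f$ by Proposition 4. If the test fails, $f$ is not $k$-ambiguous. Otherwise Proposition 4 gives a finitely ambiguous automaton for $f$, and we apply Proposition 5 to it. ∎

## 6. Undecidability

As in [4], some runs of our automaton check steps of a counter machine. Here a run pays nothing after making its check, so an early violation makes all later choices irrelevant. To prevent checks from being profitable on correct computations, we encode successive configurations at geometrically decreasing scales.

### 6.1 The construction

Take a deterministic two-counter machine. An instruction has a source state and a target state. For each counter $i\in\{1,2\}$ it has a test, "zero" or "positive", and an update $\Delta_i\in\{-1,0,1\}$. A zero test is never combined with a decrement. We assume that the only instruction leaving the initial state tests both counters for zero. The machine starts with both counters at zero and halts when no instruction applies. Halting is undecidable.

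A *block* is a word
$$x=\iota\;a_1^{\alpha_1}a_2^{\alpha_2}\,b^{\beta}\,c_1^{\gamma_1}c_2^{\gamma_2},$$
where $\iota$ is an instruction. Its *size* is $s=\alpha_1+\alpha_2+\beta$. It *encodes* the value $v$ of counter $i$ if $\alpha_i=2^{-v-1}s$. The domain of $\mathcal A$ is the regular set of nonempty sequences of blocks whose instructions form a path from the initial state in the control graph.

For consecutive blocks $x,x'$, we use primes for the parameters of $x'$. The instruction of $x$ determines the following linear forms, for $i=1,2$, called *constraints*:

- $\pm(2\alpha_i-s)$, if it tests that counter $i$ is zero;
- $s-4\alpha_i$, if it tests that counter $i$ is positive;
- $\pm(4\alpha'_i-2^{1-\Delta_i}\alpha_i)$.

Suppose that $s'=s/2>0$ and that $x$ encodes two counter values. Then all constraints are nonnegative exactly when the tests hold and $x'$ encodes the updated values.

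The *exit forms* are
$$8s,\qquad16s',\qquad4s+8s'+\ell\quad\text{for each constraint }\ell.$$
As forms in the exponents, they have coefficients in $\{0,\dots,16\}$. So each is computed by fixed weights on the letters of the two blocks.

A run of $\mathcal A$ on $x_1\cdots x_m$ first *stays* on some number of blocks. On each of them it chooses to pay either $4s+\gamma_1$ or $4s+\gamma_2$. It may stay until the end. Alternatively, it may *exit* at some $t<m$. It then chooses an exit form $\xi$, pays $\xi(x_t,x_{t+1})$ on these two blocks, and pays nothing afterwards.

The automaton $\mathcal A'$ is the same without the letters $c_1,c_2$, and with the single staying cost $4s$. Its runs are determined by the exit time and the exit form, so it is linearly ambiguous.

### 6.2 If the machine halts

**Claim.** There is $N$ such that, for every $x_1\cdots x_N$ in the domain, some $t<N$ and some exit form $\xi$ satisfy
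$$\xi(x_t,x_{t+1})\le4(s_t+\dots+s_N).$$

*Proof.* Otherwise, take a counterexample for each $N\ge2$. The form $8s$ at $t=1$ gives $2s_1>s_1+\dots+s_N$. Thus $s_1>0$. After division by $s_1$, all the parameters $\alpha_1,\alpha_2,\beta$ lie in $[0,2]$.

A diagonal subsequence converges to an infinite control path with nonnegative real parameters and $s_1=1$. Put $R_t=\sum_{j\ge t}s_j\le2$. In the limit, every exit form at time $t$ is at least $4R_t$. The forms $8s$ and $16s'$ give
$$R_t\ge2R_{t+1},\qquad4R_{t+1}\ge R_t+4R_{t+2}.$$
So the infinite sequence $2^tR_t$ is nonnegative, nonincreasing and concave. It must be constant. Hence $s_t=2^{1-t}$, and $4s_t+8s_{t+1}=4R_t$.

It follows that all constraints are nonnegative at all times. The first instruction forces the first block to encode $(0,0)$. By induction, the limit encodes an infinite computation, a contradiction. ∎

Consider a run that stays on the first $N$ blocks. Keep its choices before the time $t$ given by the claim, and exit at $t$ with $\xi$. This does not increase its weight. So only runs that stay on fewer than $N$ blocks are needed.

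Such a run is specified by one of finitely many lists of choices, and each list is implemented by a deterministic automaton. Hence the functions of $\mathcal A$ and $\mathcal A'$ are finitely sequential.

### 6.3 If the machine does not halt

We count linear pieces, in the spirit of the pumping arguments of [9]. Let $\phi$ be a minimum of finitely many linear forms on $\mathbb R^d_{>0}$. A *piece* of $\phi$ is a linear form that agrees with $\phi$ on a nonempty open set.

**Lemma 10.** For every automaton $\mathcal B$ there is $M$ with the following property. Let $w(\mathbf n)$ be a flat family whose iterated words are single letters, and suppose that $\mathcal B(w(\mathbf n))=\phi(\mathbf n)$. Then $\mathcal B$ has at least as many accepting runs on $w(2M,\dots,2M)$ as $\phi$ has pieces.

*Proof.* Choose $M$ such that the $M$-th power of every letter has idempotent support. Let $H_i$ be the weighted graph given by the matrix of the $M$-th power of the $i$-th iterated letter. It is transitive, so each strongly connected component containing a cycle is complete. For a state $r$ with a loop in $H_i$, let $\theta_i(r)$ be the least mean weight of a cycle in its component.

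Let $\mathcal R$ be the set of tuples $(r_1,\dots,r_d)$ of such states for which some accepting run on $w(2M,\dots,2M)$ is in $r_i$ halfway through the $i$-th power, for all $i$. The size of $\mathcal R$ is at most the number of accepting runs on that word. When all $n_i$ are large,
$$\mathcal B(w(M\mathbf n))\approx\min_{\mathbf r\in\mathcal R}\sum_i n_i\theta_i(r_i).$$

For the upper bound, insert cycles of least mean weight. For the lower bound, take any accepting run. In its $i$-th power it induces a path in $H_i$. Among the states of this path that have a loop, let $r_i$ have the least $\theta_i$. Cycle decomposition shows that the path costs at least $n_i\theta_i(r_i)-O(1)$, and transitivity gives $\mathbf r\in\mathcal R$.

By homogeneity, the displayed minimum equals $M\phi$. So $\phi$ has at most $|\mathcal R|$ pieces. ∎

Fix the first $N$ instructions of the infinite computation, and let all exponents in the $N$ blocks vary. On this flat family, each of our two functions is a minimum of linear forms, one for each run. We evaluate these forms at real exponents.

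Suppose that the first $j$ blocks encode the computation correctly, with sizes $s_t=2^{j-t}$. Then every exit form at a time $t<j$ is at least
$$8s_t=4(s_t+\dots+s_j)+4.\tag{10}$$

**The automaton $\mathcal A$.** Take $j=N$. In each block choose distinct $\gamma_1,\gamma_2\in(0,1/N)$, in either order. By (10), the unique optimal run stays until the end and takes the cheaper choice in each block. This persists under small perturbations of all exponents. So there are at least $2^N$ pieces.

By Lemma 10, any equivalent automaton has at least $2^N$ accepting runs on a word of length $(10M+1)N$, where $M$ does not depend on $N$. It is therefore not polynomially ambiguous.

**The automaton $\mathcal A'$.** Take $j\le N-2$, and put $s_{j+1}=0$ and $s_{j+2}>0$. Exiting at $j+1$ with the form $8s$ costs $4(s_1+\dots+s_j)$. By (10), every exit before time $j$ costs strictly more. So does every run that stays on block $j+2$.

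Hence, near this point, all optimal runs exit at time $j$, $j+1$ or $j+2$. This gives a piece whose last block with a nonzero coefficient has index in $[j,j+3]$. Taking $j=4,8,12,\dots$ gives at least $\lfloor(N-2)/4\rfloor$ distinct pieces. By Lemma 10, no equivalent automaton is finitely ambiguous.

This completes the proof of Theorem B. ∎

## References

1. S. Almagor, G. Arbel, S. Sheinvald. Determinization of min-plus weighted automata is decidable. SODA 2026. arXiv:2503.23826.
2. S. Almagor, G. Arbel, S. Sheinvald. A complexity bound for determinisation of min-plus weighted automata. LICS 2026. arXiv:2602.01221.
3. S. Almagor, G. Arbel, S. Sheinvald. Unambiguisability and register minimisation of min-plus models. ICALP 2026. arXiv:2512.09484.
4. S. Almagor, U. Boker, O. Kupferman. What's decidable about weighted automata? *Information and Computation* 282, 2022.
5. S. Almagor, I. Jecker, F. Mazowiecki, Ł. Orlikowski, D. Purser, H. Sinclair-Banks. Representing one letter weighted automata over the tropical semiring. CONCUR 2026. arXiv:2606.26038.
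6. S. Bala. Which finitely ambiguous automata recognize finitely sequential functions? MFCS 2013.
7. S. Bala, A. Koniński. Unambiguous automata denoting finitely sequential functions. LATA 2013.
8. M. Bojańczyk, T. Colcombet. Bounds in ω-regularity. LICS 2006.
9. A. Chattopadhyay, F. Mazowiecki, A. Muscholl, C. Riveros. Pumping lemmas for weighted automata. *Logical Methods in Computer Science* 17(3), 2021.
10. L. Clemente, W. Czerwiński, S. Lasota, C. Paperman. Regular separability of Parikh automata. ICALP 2017.
11. T. Colcombet. Regular cost functions, Part I: Logic and algebra over words. *Logical Methods in Computer Science* 9(3:3), 2013.
12. K. Hashiguchi. Limitedness theorem on finite automata with distance functions. *Journal of Computer and System Sciences* 24, 1982.
13. D. Kirsten, S. Lombardy. Deciding unambiguity and sequentiality of polynomially ambiguous min-plus automata. STACS 2009.
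14. I. Klimann, S. Lombardy, J. Mairesse, C. Prieur. Deciding unambiguity and sequentiality from a finitely ambiguous max-plus automaton. *Theoretical Computer Science* 327, 2004.
15. H. Leung. On the topological structure of a finitely generated semigroup of matrices. *Semigroup Forum* 37, 1988.
16. S. Lombardy, J. Mairesse. Series which are both max-plus and min-plus rational are unambiguous. *RAIRO Theoretical Informatics and Applications* 40, 2006.
17. E. Paul. Finite sequentiality of finitely ambiguous max-plus tree automata. ICALP 2020.
18. A. Puch, D. Smertnig. Factoring through monomial representations: arithmetic characterizations and ambiguity of weighted automata. arXiv:2410.03444.
19. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
20. I. Simon. On semigroups of matrices over the tropical semiring. *RAIRO Theoretical Informatics and Applications* 28, 1994.
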